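\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Non-perturbative solutions of anomalous magnetohydrodynamics with temperature-dependent electric conductivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study relativistic anomalous magnetohydrodynamics in a Bjorken flow with a temperature dependent electric conductivity, without expanding in the chiral anomaly. The transverse fields may have a fixed direction or rotate with rapidity. For a fixed direction in the high temperature limit, we sum all orders of the anomaly into confluent hypergeometric functions and bound the error uniformly in time. For a large conductivity, we reduce the problem to one quadrature at any chiral chemical potential. For the full nonlinear equations, we prove that the solutions exist at all times and determine their late-time behavior for all initial data outside a set of measure zero. With a fixed direction, the chiral density and the electric field decay as $\tau^{-1-\nu}$, where the exponent $\nu>0$ is missed at order $\hbar$. With rotating fields, the sign of a conserved quantity decides whether the chiral charge is completely converted into magnetic helicity or the reverse. We also bound the splitting of the $\Lambda$ and $\overline{\Lambda}$ global polarization that these solutions can produce.
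\end{abstract}
\maketitle

\section{Introduction}

Non-central heavy ion collisions expose the quark-gluon plasma to very strong electromagnetic (EM) fields \cite{Skokov,Deng}. In a medium with a chiral imbalance, the magnetic field drives a current through the chiral magnetic effect (CME) \cite{Vilenkin,Fukushima}. If the field survives until freeze out, it also splits the global polarization of $\Lambda$ and $\overline{\Lambda}$ hyperons \cite{STAR17,Muller,STAR23}. Both effects depend on how the fields and the chiral charge evolve together.

Much is known about this evolution in a static or isotropically expanding plasma. Helical magnetic fields can grow at the expense of the chiral charge \cite{Joyce,Boyarsky,Akamatsu,Manuel,Hirono}, and the plasma is heated in the process \cite{Armstrong}. In a uniform magnetic field, the chiral charge relaxes at a rate proportional to $B^2/\sigma$, with $\sigma$ the electric conductivity \cite{Figueroa,Hattori,Das}.

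For a longitudinal Bjorken expansion \cite{Bjorken}, analytic solutions of magnetohydrodynamics (MHD) were first obtained in the ideal limit \cite{Roy,Pu}. Shokri and Sadooghi found resistive solutions whose fields rotate with rapidity \cite{Shokri}. They later added a CME current through an axion-like field, without an anomaly equation for the chiral density \cite{Sadooghi}. Recently, Maxwell's equations on a prescribed Bjorken flow were solved for a charged fluid \cite{Francao}, and in terms of Kummer functions for an Ohmic medium, including $\sigma\propto T$ \cite{Haddadi}. These two solutions contain no anomaly.

The works closest to ours are those of Siddique, Wang, Pu and Wang \cite{Siddique} (see also Ref.~\cite{Wang}) and of Peng, Wu, Wang, She and Pu \cite{Peng}. They couple the anomaly equation to the fluid and to fields of fixed direction, with a constant and a temperature dependent $\sigma$, respectively. Their analytic solutions are of first order in $\hbar$. We will see that this expansion fails at late times for any nonzero anomaly.

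In this work we remove the expansion in $\hbar$. We obtain all-order solutions in both limits considered in Ref.~\cite{Peng}, and extend the problem to rotating fields and to arbitrary $\mu_5/T$. Our main result is the late-time behavior of the full nonlinear system, collected in Tab.~\ref{tab}. It requires no small field, chiral density or anomaly coefficient. To our knowledge, neither these solutions nor this classification has been given before.

We recall the anomalous MHD equations in Sec.~\ref{sec:mhd} and reduce them in a Bjorken flow in Sec.~\ref{sec:bj}. Sections \ref{sec:ht} and \ref{sec:hc} give the solutions at high temperature and at arbitrary chiral chemical potential. The late-time behavior is derived in Sec.~\ref{sec:late}. We turn to the global polarization in Sec.~\ref{sec:pol} and conclude in Sec.~\ref{sec:sum}.

Our conventions are $g_{\mu\nu}=\mathrm{diag}\{+,-,-,-\}$, $\epsilon^{0123}=1$ and $\Delta^{\mu\nu}=g^{\mu\nu}-u^\mu u^\nu$. The subscript $0$ marks values at the initial proper time $\tau_0$, and $K$ denotes positive constants that may change from line to line.

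\section{Anomalous magnetohydrodynamics}\label{sec:mhd}

In this section, we collect the equations to be solved. As in Refs.~\cite{Siddique,Peng}, the fluid is electrically neutral, and viscous, diffusive and vortical terms are left out. The fluid and the fields obey
\begin{equation}
\partial_\mu(\varepsilon u^\mu u^\nu-p\Delta^{\mu\nu})=F^{\nu\lambda}j_{e\lambda},\qquad
\partial_\mu F^{\mu\nu}=j_e^\nu,\qquad \partial_\mu\tilde F^{\mu\nu}=0,
\end{equation}
where $\tilde F^{\mu\nu}=\frac12\epsilon^{\mu\nu\alpha\beta}F_{\alpha\beta}$. With $E^\mu=F^{\mu\nu}u_\nu$ and $B^\mu=\tilde F^{\mu\nu}u_\nu$, the electric current and the anomaly equation are
\begin{equation}
j_e^\mu=\sigma E^\mu+\xi B^\mu,\qquad \xi=\kappa\mu_5,\qquad
\partial_\mu(n_5u^\mu)=-\kappa E^\mu B_\mu .
\end{equation}
Here $\kappa>0$, and $\kappa=e^2\hbar/(2\pi^2)$ for one Dirac fermion. The second law requires the same coefficient in the CME current and in the anomaly \cite{Son}. The two differ by a factor $e$ in Ref.~\cite{Peng}, which only rescales the parameter $a_1$ below. The thermodynamic relations are
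\begin{equation}
\varepsilon+p=Ts+\mu_5n_5,\qquad d\varepsilon=T\,ds+\mu_5\,dn_5 .\label{thermo}
\end{equation}

\section{Equations in a Bjorken flow}\label{sec:bj}

In this section, we specify the equation of state (EoS), reduce the problem to four ordinary differential equations, and show that their solutions are global.

We take
\begin{equation}
p=c_s^2\varepsilon,\qquad \sigma=T\,h(\mu_5/T),\qquad b\equiv1-c_s^2\in(0,1),
\end{equation}
with constant $c_s$ and any smooth, even, positive function $h$. By Eq.~(\ref{thermo}), $\varepsilon(s,n_5)$ is homogeneous of degree $1+c_s^2$. We assume that it is smooth for $s>0$ and even in $n_5$, with $T>0$ and $\partial^2\varepsilon/\partial n_5^2>0$.

An example with $c_s^2=1/3$ is the massless gas,
\begin{equation}
p=T^4f(r),\qquad f=f_0+\frac{r^2}{6}+\frac{r^4}{12\pi^2},\qquad r=\frac{\mu_5}{T},\qquad f_0\ge\frac{7\pi^2}{180}.\label{gas}
\end{equation}
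Its pressure has a positive definite Hessian in $(T,\mu_5)$, and $n_5/s$ covers the real line. With $h=h_0+h_2r^2$, it reproduces $n_5$ and $\sigma$ of Ref.~\cite{Peng} in both the high temperature and the high chiral chemical potential limit. Unlike that work, we compute $T$ from Eq.~(\ref{thermo}) and not from $\varepsilon$ alone.

We use the coordinates $t=\tau\cosh\eta$, $z=\tau\sinh\eta$ and the velocity $u^\mu=(\cosh\eta,0,0,\sinh\eta)$. Let $T$ and $\mu_5$ depend only on $\tau$, and let the comoving fields $\mathbf E$, $\mathbf B$ be transverse and depend on $\tau$ and $\eta$. The equations of Sec.~\ref{sec:mhd} become
\begin{gather}
\partial_\tau(\tau\mathbf B)=-\hat{\mathbf z}\times\partial_\eta\mathbf E,\qquad
\partial_\tau(\tau\mathbf E)=\hat{\mathbf z}\times\partial_\eta\mathbf B-\tau(\sigma\mathbf E+\xi\mathbf B),\label{max}\\
\sigma\,\mathbf E\times\mathbf B=0,\qquad
T\frac{d(\tau s)}{d\tau}=\tau\sigma\mathbf E^2,\qquad
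\frac{d(\tau n_5)}{d\tau}=\kappa\tau\,\mathbf E\cdot\mathbf B .\label{fluid}
\end{gather}
The first relation in Eq.~(\ref{fluid}) is the Euler equation. The second follows from the energy equation and Eq.~(\ref{thermo}). Both Gauss laws hold identically.

On a time interval where $\mathbf E\ne0$, Eq.~(\ref{fluid}) forces $\mathbf E=E(\tau)\mathbf e$ and $\mathbf B=B(\tau)\mathbf e$, with $\mathbf e=(\sin\phi,\cos\phi,0)$. We have $\hat{\mathbf z}\times\partial_\eta\mathbf e=(\partial_\eta\phi)\mathbf e$. The component of Amp\`ere's law normal to $\mathbf e$ then gives $\partial_\tau\phi=0$. The component of Faraday's law along $\mathbf e$ shows that $\partial_\eta\phi$ is constant. Up to a rotation, the general configuration is therefore
\begin{equation}
\mathbf E=E(\tau)\,(\sin k\eta,\cos k\eta,0),\qquad \mathbf B=B(\tau)\,(\sin k\eta,\cos k\eta,0),\label{ansatz}
\end{equation}
where $k$ is a real constant and $E,B$ may have either sign. This is the rotating configuration of Ref.~\cite{Shokri}. The case $k=0$ is that of Refs.~\cite{Siddique,Peng}.

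We scale out the expansion by defining
\begin{equation}
X=\tau E,\qquad Y=\tau B,\qquad N=\tau n_5,\qquad S=\tau s .
\end{equation}
By homogeneity,
\begin{equation}
U=\tau^{1+c_s^2}\varepsilon,\qquad \theta=\tau^{c_s^2}T=\partial_SU,\qquad m=\tau^{c_s^2}\mu_5=\partial_NU,\qquad g=\tau^{c_s^2}\sigma
\end{equation}
are functions of $(S,N)$ only. The ratio $m/N$ is smooth and positive. Its value at $N=0$ is $1/\chi(S)$, where $\chi=\tau^b\chi_5$ and $\chi_5$ is the chiral susceptibility. We also set
\begin{equation}
w=\tau^b/b,\qquad \delta=\tau^{-b},\qquad \ell=\ln(\tau/\tau_0),
\end{equation}
and write a dot for $d/dw$. Then $d\ell=\delta\,dw$, $\dot\delta=-b\delta^2$ and $g/\delta=\sigma\tau$. Equations (\ref{max}, \ref{fluid}) are equivalent to
\begin{equation}
\dot X=-gX-(\kappa m-k\delta)Y,\qquad \dot Y=-k\delta X,\qquad
\dot N=\kappa\delta XY,\qquad \dot S=\delta\frac{g}{\theta}X^2 .\label{sys}
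\end{equation}
No approximation has been made in this reduction.

Direct differentiation gives
\begin{align}
\mathcal H&\equiv Y^2+\frac{2k}{\kappa}N, & \dot{\mathcal H}&=0,\label{H}\\
W&\equiv U+\frac{\delta}{2}(X^2+Y^2), & \dot W&=-\frac b2\delta^2(X^2+Y^2)\le0 .\label{W}
\end{align}
For $k\neq0$, $\kappa\mathcal H/(2k)$ is the chiral charge plus the magnetic helicity per unit rapidity and transverse area. This is the usual conservation of total helicity \cite{Joyce,Boyarsky}.

Since $S$ cannot decrease, $(S,N)$ stays in the set $\{S\ge S_0,\ U\le W_0\}$. This set is compact. Indeed, $U(S,N)\ge U(1,0)S^{1+c_s^2}$, and $U(S,N)\ge U(S_0,N)$, which is even and strictly convex in $N$. On this set $g$, $\theta$ and $m/N$ lie between positive constants. Equation (\ref{H}) then bounds $Y$, and the first of Eqs.~(\ref{sys}) bounds $X$. Hence every solution exists for all $\tau\ge\tau_0$, with $X,Y,N,S$ bounded. Moreover, $S$ tends to a limit $S_\infty$, and
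\begin{equation}
S_0\le S_\infty\le\left[\frac{W_0}{U(1,0)}\right]^{1/(1+c_s^2)},\qquad
\int_0^\infty X^2d\ell\le K(S_\infty-S_0).\label{Sinf}
\end{equation}

We will also need an elementary fact. If $\dot Z=-gZ+F$ and $g\ge g_->0$, then
\begin{equation}
|Z(w)|\le|Z(w_1)|e^{-g_-(w-w_1)}+\int_{w_1}^we^{-g_-(w-w')}|F(w')|\,dw' .\label{duh}
\end{equation}
Splitting the integral at $w/2$ shows that $F=O(\tau^{-\alpha})$ implies $Z=O(\tau^{-\alpha})$ for any $\alpha>0$.

\section{Solutions in high temperature limit}\label{sec:ht}

In this section, we solve Eqs.~(\ref{sys}) for $k=0$ when $\mu_5\ll T$ and $E^2\ll\varepsilon$. Now $Y$ is constant, and $\beta\equiv\kappa\tau_0B_0\neq0$ need not be small.

To leading order in $X$ and $N$ we have $S=S_0$, so that
\begin{equation}
\dot X=-g_0X-\frac{\beta}{\chi_0}N,\qquad \dot N=\beta\delta X,\label{lin}
\end{equation}
with $g_0=g(S_0,0)$ and $\chi_0=\chi(S_0)$. We introduce
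\begin{equation}
\zeta=g_0w=\frac{\sigma_0\tau_0}{b}\left(\frac{\tau}{\tau_0}\right)^{b},\qquad
\nu=\frac{\beta^2}{g_0\chi_0}=\frac{\kappa^2\tau_0B_0^2}{\sigma_0\chi_{5,0}},\qquad \bar\nu=\frac{\nu}{b},
\end{equation}
where $\sigma_0$ and $\chi_{5,0}$ are evaluated at $n_5=0$. Eliminating $X$ yields
\begin{equation}
\zeta\frac{d^2N}{d\zeta^2}+(1+\zeta)\frac{dN}{d\zeta}+\bar\nu N=0 .
\end{equation}
This is Kummer's equation in the variable $-\zeta$. Let $\Psi(a,c,z)$ be Tricomi's function, with $\Psi\simeq z^{-a}$ at large $|z|$ for $|\arg z|<3\pi/2$ (Secs.~13.2 and 13.7 of Ref.~\cite{DLMF}, where it is called $U$). Two real solutions and their large $\zeta$ forms are
\begin{equation}
F_1=\mathrm{Re}\left[e^{i\pi\bar\nu}\Psi(\bar\nu,1,e^{i\pi}\zeta)\right]\simeq\zeta^{-\bar\nu},\qquad
F_2=e^{-\zeta}\Psi(1-\bar\nu,1,\zeta)\simeq e^{-\zeta}\zeta^{\bar\nu-1}.
\end{equation}
Abel's identity and these forms give $F_2F_1'-F_2'F_1=e^{-\zeta}/\zeta$ for every $\bar\nu$. The solution of Eqs.~(\ref{lin}) is therefore
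\begin{equation}
\begin{aligned}
N_{\rm L}&=A_1F_1(\zeta)+A_2F_2(\zeta),\qquad
X_{\rm L}=\frac{b\zeta}{\beta}\left[A_1F_1'(\zeta)+A_2F_2'(\zeta)\right],\\
A_1&=e^{\zeta_0}\left[\frac{\beta X_0}{b}F_2(\zeta_0)-N_0\zeta_0F_2'(\zeta_0)\right],\qquad
A_2=e^{\zeta_0}\left[N_0\zeta_0F_1'(\zeta_0)-\frac{\beta X_0}{b}F_1(\zeta_0)\right].
\end{aligned}\label{kummer}
\end{equation}
The energy density follows from Eq.~(\ref{W}), which for $k=0$ gives the exact identity
\begin{equation}
\tau^{1+c_s^2}\left(\varepsilon+\frac{E^2}{2}\right)=\tau_0^{1+c_s^2}\left(\varepsilon_0+\frac{E_0^2}{2}\right)-\frac b2\int_{\tau_0}^\tau\tau'^{\,c_s^2}E^2d\tau' .\label{energy}
\end{equation}

Next, we bound the difference between Eq.~(\ref{kummer}) and the nonlinear solution. We fix $\tau_0$, $S_0$ and an upper limit for $|\beta|$, and take $\epsilon=|X_0|+|N_0|\le1$ in units of $\tau_0$. The constants below are independent of $\tau$, $\epsilon$ and $\beta$.

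By Eq.~(\ref{energy}), $U+\delta X^2/2$ does not increase, and initially it exceeds $U(S_0,0)$ by at most $K\epsilon^2$. On the compact set of Sec.~\ref{sec:bj}, $U(S,N)-U(S_0,0)\ge(S-S_0+N^2)/K$. Together with Eqs.~(\ref{Sinf}, \ref{duh}), this gives
\begin{equation}
S-S_0+N^2+X^2+\int_0^\infty X^2d\ell\le K\epsilon^2 .\label{small}
\end{equation}
Equations (\ref{sys}) also imply
\begin{equation}
\delta\beta^2Nm=-\frac{d}{dw}(\delta\beta XN)+\dot\delta\beta XN-\delta\beta gXN+\delta^2\beta^2X^2 .
\end{equation}
Let $I=\int\beta^2N^2d\ell$ over any finite interval starting at $\tau_0$. Integrating the last identity and using the Cauchy--Schwarz inequality gives $I\le K\epsilon^2+K\epsilon\sqrt I$, so $I\le K\epsilon^2$.

The differences $\Delta X=X-X_{\rm L}$ and $\Delta N=N-N_{\rm L}$ vanish initially. They obey Eqs.~(\ref{lin}) with the source
\begin{equation}
F=-(g-g_0)X-\beta(m-N/\chi_0)
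\end{equation}
added to the first equation. Since $g$ and $m/N$ are even in $N$, Eq.~(\ref{small}) gives $|F|\le K\epsilon^2(|X|+|\beta N|)$. Hence $\int F^2d\ell\le K\epsilon^6$. Finally,
\begin{equation}
\frac{d}{dw}\left(\delta\,\Delta X^2+\frac{\Delta N^2}{\chi_0}\right)\le-2g_0\delta\,\Delta X^2+2\delta F\Delta X\le\frac{\delta F^2}{2g_0}.
\end{equation}
We conclude that
\begin{equation}
\tau^{-b}(X-X_{\rm L})^2+\frac{(N-N_{\rm L})^2}{\chi_0}\le K\epsilon^6\qquad\text{for all }\tau\ge\tau_0 .\label{error}
\end{equation}
Thus Eq.~(\ref{kummer}) contains all orders of the anomaly, and its error is cubic in the amplitude at all times. Inserting it into Eq.~(\ref{energy}) gives $\tau^{1+c_s^2}\varepsilon$ with a uniform error $O(\epsilon^4)$.

We now compare with Ref.~\cite{Peng}, whose parameters are $a_1=\beta\mu_{5,0}/E_0$ and $a_2=\beta X_0/N_0$. In these terms $\nu=a_1a_2/(\sigma_0\tau_0)$. For $\nu\to0$ at fixed $a_2$, $F_1\to1$ and $F_2$ becomes the exponential integral $\mathrm E_1(\zeta)$. Then
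\begin{equation}
N/N_0\to1+\frac{a_2}{b}e^{\zeta_0}\left[\mathrm E_1(\zeta_0)-\mathrm E_1(\zeta)\right],
\end{equation}
which is their result and tends to a constant. For $\nu>0$ and $A_1\ne0$, Eq.~(\ref{kummer}) gives instead
\begin{equation}
n_5\propto\tau^{-1-\nu},\qquad E\propto\tau^{-1-\nu}.
\end{equation}
The expansion in $\hbar$ therefore generates powers of $\nu\ln\tau$ and cannot be uniform. The exponent need not be small for the parameters of the earlier works: $a_1a_2=0.1$ \cite{Siddique} and $\sigma_0\tau_0\le0.09$ \cite{Peng} give $\nu>1$.

The origin of the power law is simple. The relaxation rate in a static plasma is $\Gamma=\kappa^2B^2/(\sigma\chi_5)$ \cite{Figueroa,Hattori,Das}. For $\sigma\propto T$, the product $\Gamma\tau=\nu$ is constant in a Bjorken flow, while for a constant $\sigma$ it would decay.

References \cite{Siddique,Peng} use $\chi_5\propto T^2$ for every $c_s^2$, which is consistent with Eq.~(\ref{thermo}) only at $c_s^2=1/3$. For other values, their equations can also be solved to all orders when, as here, the heating is neglected. With $\hat\tau=\tau/\tau_0$, $D=\hat\tau\,d/d\hat\tau$ and $y=N/N_0$, they read
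\begin{equation}
D^2y+\sigma_0\tau_0\hat\tau^{p_1}Dy+a_1a_2\hat\tau^{p_2}y=0,\qquad X/X_0=Dy/a_2 .\label{frob}
\end{equation}
Here $p_2=2c_s^2$, and $p_1=b$ for $\sigma\propto T$ or $p_1=1$ for constant $\sigma$. Following Frobenius, we set $\rho_{ij}=\rho+ip_1+jp_2$ and
\begin{equation}
y_\rho=\sum_{i,j\ge0}d_{ij}\hat\tau^{\rho_{ij}},\qquad
\rho_{ij}^2d_{ij}=-\sigma_0\tau_0\rho_{i-1,j}d_{i-1,j}-a_1a_2d_{i,j-1}\quad(i+j>0),
\end{equation}
with $d_{00}=1$ and $d_{ij}=0$ for a negative index. For $|\rho|\le\min(p_1,p_2)/2$, induction gives $|d_{ij}|\le K^{i+j}/(i+j)!$. The series thus converges for all $\hat\tau>0$ and is analytic in $\rho$. It turns the left side of Eq.~(\ref{frob}) into $\rho^2\hat\tau^\rho$. Hence $y_\rho$ and $\partial_\rho y_\rho$ at $\rho=0$ are solutions. They behave as $1$ and $\ln\hat\tau$ for $\hat\tau\to0$, so they form a basis.

\section{Solutions at arbitrary chiral chemical potential}\label{sec:hc}

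In this section, we allow any $\mu_5/T$ and any $k$, and keep the heating of the fluid. The small parameter is now $1/(\sigma_0\tau_0)$. More precisely, we let $\delta_0\to0$ at fixed $X_0,Y_0,N_0,S_0,k$ and $\kappa$. The elimination of the fast variable below is the standard one of singular perturbation theory \cite{Tikhonov}.

The bounds of Sec.~\ref{sec:bj} are uniform in this limit. The quantity $V=X+\kappa mY/g$ obeys $\dot V=-gV+O(\delta)$, so Eq.~(\ref{duh}) gives $\int_0^\ell|V|\,d\ell'\le K\delta_0(1+\ell)$. We insert $X=V-\kappa mY/g$ into the last three of Eqs.~(\ref{sys}) and apply Gronwall's inequality. On every bounded interval of $\ell$, the variables $N,Y,S$ then differ by $O(1/\sigma_0\tau_0)$ from the solution of
\begin{equation}
\frac{dN}{d\ell}=-\frac{\kappa^2Y^2m}{g},\qquad \frac{dY}{d\ell}=\frac{k\kappa mY}{g},\qquad
\frac{dS}{d\ell}=\frac{\kappa^2Y^2m^2}{g\theta}.\label{slow}
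\end{equation}
This system conserves both $\mathcal H$ and $U$. For $N_0Y_0\neq0$ it is therefore solved by one quadrature,
\begin{equation}
\ln\frac{\tau}{\tau_0}=\int_N^{N_0}\frac{g\,dN'}{\kappa m\,(\kappa\mathcal H-2kN')},\label{quad}
\end{equation}
where $g$ and $m$ are evaluated on the curve $U(S,N')=U_0$.

In the high temperature limit, $g\simeq g_0$ and $m\simeq N/\chi_0$. For $\mathcal H\ne0$, Eq.~(\ref{quad}) gives
\begin{equation}
\tau^2B^2=\frac{\mathcal H}{1+(\mathcal H/Y_0^2-1)(\tau_0/\tau)^{\nu}},\qquad \nu=\frac{\kappa^2\mathcal H}{g_0\chi_0}.
\end{equation}
The right side tends to $\mathcal H$ if $\mathcal H>0$ and to zero if $\mathcal H<0$.

For the gas (\ref{gas}) with $k=0$, we can use $r=\mu_5/T>0$ as the variable. The scaled pressure $P=U/3$ is constant. With $\varphi=f^{1/4}$, we have $N=4P^{3/4}\varphi'(r)$ and $m/g=r/h(r)$. Hence
\begin{equation}
\ln\frac{\tau}{\tau_0}=\frac{4P^{3/4}}{\beta^2}\int_r^{r_0}\frac{h(r')\varphi''(r')}{r'}\,dr' .\label{quadr}
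\end{equation}
In the high chiral chemical potential limit, $h\simeq h_2r^2$ and $\varphi\simeq(12\pi^2)^{-1/4}[r+\pi^2/(2r)]$. Thus $4P^{3/4}\varphi''\simeq\pi^2N_0/r^3$, and as long as $r\gg1$,
\begin{equation}
\frac{T}{\mu_5}\simeq\frac{T_0}{\mu_{5,0}}\left[1+\left(\frac{\mu_{5,0}}{\pi T_0}\right)^2\frac{\kappa^2\tau_0B_0^2\,\mu_{5,0}}{\sigma_0n_{5,0}}\ln\frac{\tau}{\tau_0}\right].
\end{equation}
The heating caused by the CME drives the fluid out of this limit. The integral in Eq.~(\ref{quadr}) converges as $r_0\to\infty$. At fixed $P$ and $\beta$, the value of $\ell$ needed to reach $\mu_5\sim T$ is therefore bounded, however large $r_0$ is. The two limits treated separately in Ref.~\cite{Peng} are the early and late stages of the single solution (\ref{quadr}).

\section{Late-time behavior of the nonlinear solutions}\label{sec:late}

In this section, we return to Eqs.~(\ref{sys}) with no small parameter and study $\tau\to\infty$. If $k=0$ we assume $B_0\ne0$. Constants may now depend on the solution.

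First, we show that there are only two kinds of solution. In all cases, two of Eqs.~(\ref{sys}) take the form
\begin{equation}
\dot X=-gX-qv,\quad \dot v=-j\delta X,\qquad
(v,j,q)=\begin{cases}(N,\,-\kappa Y,\,\kappa Ym/N),&k=0,\\ (Y,\,k,\,\kappa m-k\delta),&k\ne0 .\end{cases}
\end{equation}
Here $j$ is constant, $q$ is bounded, and $d(q/g)/dw=O(\delta|X|+\delta^2)$. Choose $L>0$ such that $|q|\le Lg/10$ at all times, and $w_1$ such that $|j|\delta L\le g/2$ for $w\ge w_1$. Where $v\neq0$, the ratio $R=X/v$ obeys
\begin{equation}
\dot R=-gR-q+j\delta R^2 .
\end{equation}
At $|R|=L$ and $w\ge w_1$, this gives $d|R|/dw\le-2gL/5<0$.

Suppose that $v\neq0$ and $|R|\le L$ at some $w\ge w_1$. Then both conditions persist, because $\dot v=-j\delta Rv$. We call such a solution regular. The quantity $Z=R+q/g$ satisfies
\begin{equation}
\dot Z=-gZ+j\delta R^2+\frac{d}{dw}\frac qg ,\label{Z}
\end{equation}
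so Eq.~(\ref{duh}) gives
\begin{equation}
R=-\frac qg+O(\delta),\qquad \frac{d\ln|v|}{d\ell}=\frac{jq}{g}+O(\delta).\label{slave}
\end{equation}
Otherwise $|v|\le|X|/L$ for all $w\ge w_1$. Then $d(X^2)/dw\le-\frac95gX^2$, and
\begin{equation}
|X|+|v|\le K\exp\left(-\frac9{10}\int_{w_0}^w g\,dw'\right).\label{fast}
\end{equation}
We call such a solution exceptional.

Second, we show that the exceptional initial data have Lebesgue measure zero in the space of $(X_0,Y_0,N_0,S_0)$. For an exceptional solution $N$ converges, by Eq.~(\ref{fast}) if $k=0$ and by Eq.~(\ref{H}) if $k\neq0$. Thus $g$ has a limit $g_\infty>0$. By Liouville's formula, the Jacobian of the map from the initial data to the state at $w$ is
\begin{equation}
J=\exp\int_{w_0}^w\left[-g+\delta X^2\partial_S(g/\theta)\right]dw' .
\end{equation}
The second term has a finite integral by Eq.~(\ref{Sinf}). Choose a rational $\lambda$ with $\frac23g_\infty<\lambda<\frac9{10}g_\infty$. There is then an integer $M$ such that, for all $w\ge w_0$,
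\begin{equation}
|X|,|v|\le Me^{-\lambda w},\qquad |Y|,|N|,S\le M,\qquad J\ge M^{-1}e^{-3\lambda w/2}.\label{box}
\end{equation}
Let $\mathcal A_{\lambda,M}$ be the set of all initial data satisfying Eq.~(\ref{box}). It is closed in the half space $S_0>0$, and so measurable. Its image at $w$ lies in a box of volume $16M^4e^{-2\lambda w}$, so
\begin{equation}
\mathrm{vol}(\mathcal A_{\lambda,M})\le16M^5e^{-\lambda w/2}\to0 .
\end{equation}
Countably many such sets cover all exceptional data, which proves the claim.

Third, we find the asymptotics of the regular solutions. We define
\begin{equation}
\bar g=g(S_\infty,0),\qquad\bar\chi=\chi(S_\infty),\qquad
\nu=\frac{\kappa^2\mathcal H}{\bar g\bar\chi},\qquad \tilde\nu(\tau)=\frac{\kappa^2Y^2m}{gN}.\label{nu}
\end{equation}
By homogeneity, $\bar g\bar\chi=(\sigma\chi_5/s)_{\mu_5=0}\,S_\infty$. Equation (\ref{Sinf}) thus confines $\nu$ to an explicit interval fixed by the initial data.

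For $k=0$, Eq.~(\ref{slave}) reads $d\ln|N|/d\ell=-\tilde\nu+O(\delta)$, and $\tilde\nu$ has a positive lower bound. Hence $N$ and $X=RN$ are $O(\tau^{-\alpha})$ for some $\alpha>0$. The entropy equation gives $S_\infty-S=O(\tau^{-2\alpha})$, so $\tilde\nu-\nu$ is integrable in $\ell$. It follows that $\tau^\nu N$ has a nonzero limit and that $E/n_5\to-\beta/(\bar g\bar\chi)$.

For $k\ne0$, Eq.~(\ref{slave}) reads
\begin{equation}
X=-\frac{\kappa mY}{g}+O(\delta),\qquad \frac{d\ln|Y|}{d\ell}=\frac{k\kappa m}{g}+O(\delta).\label{lnY}
\end{equation}
With Eq.~(\ref{Sinf}), the first relation gives $\int N^2Y^2d\ell<\infty$. Since $d(NY)/d\ell$ is bounded, $NY\to0$. On the parabola (\ref{H}), $NY$ vanishes only at
\begin{equation}
(Y,N)=\left(0,\frac{\kappa\mathcal H}{2k}\right)\quad\text{and, if }\mathcal H>0,\quad(Y,N)=(\pm\sqrt{\mathcal H},0).
\end{equation}
By continuity, $(Y,N)$ converges to one of these points. At the first of them, $km$ has the sign of $\mathcal H$. There are three cases.

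If $\mathcal H<0$, then $Y\to0$ and $k\kappa m/g\to-\gamma$, where $\gamma=\lim|k\xi|/\sigma>0$. By Eq.~(\ref{lnY}), $Y$ and $X=RY$ are $O(\tau^{-\gamma/2})$. So $N$ and $S$ approach their limits with errors $O(\tau^{-\gamma})$, and $k\kappa m/g+\gamma$ is integrable in $\ell$. Hence $\tau^\gamma Y$ has a nonzero limit, and $E/B\to\gamma/k$.

If $\mathcal H=0$, then $N=-\kappa Y^2/(2k)\to0$, and Eq.~(\ref{lnY}) becomes
\begin{equation}
\frac{dY^{-2}}{d\ell}=\frac{\kappa^2m}{gN}+O(\delta)\,Y^{-2}.
\end{equation}
The factor $O(\delta)$ is integrable in $\ell$, so $Y^{-2}/\ell\to\kappa^2/(\bar g\bar\chi)$.

If $\mathcal H>0$, the limit $Y\to0$ is impossible, because Eq.~(\ref{lnY}) would make $|Y|$ increase at late times. Hence $Y^2\to\mathcal H$, $N\to0$ and $\tilde\nu\to\nu$. To find the rate, we write $dN/d\ell=\kappa Y^2R$ as
\begin{equation}
\frac{dN}{d\ell}+\tilde\nu N=\frac{\kappa kY^2}{g}\,\delta+\kappa Y^2Z .\label{Neq}
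\end{equation}
The right side is $O(\tau^{-b})$, so $N=O(\tau^{-\alpha})$ for $0<\alpha<\min(\nu,b)$. The same bound then holds for $R$, $X$, $Y^2-\mathcal H$, $S_\infty-S$ and $\tilde\nu-\nu$. Equation (\ref{Z}) now gives $Z=O(\tau^{-b-\alpha})$. The integrating factor of Eq.~(\ref{Neq}) is a constant times $\tau^\nu[1+O(\tau^{-\alpha})]$, and the right side is $\tau^{-b}[\kappa k\mathcal H/\bar g+O(\tau^{-\alpha})]$. Integrating, and using $\tau\xi\simeq\kappa\tau^bN/\bar\chi$, we obtain
\begin{equation}
\begin{cases}
\tau^\nu N\ \text{has a finite limit},&\nu<b,\\
\tau\xi\simeq kb\,\ell,&\nu=b,\\
\tau\xi\to k\nu/(\nu-b),&\nu>b .
\end{cases}\label{three}
\end{equation}

We have thus shown that every solution is either exceptional or behaves as in Tab.~\ref{tab}, and that the exceptional data have measure zero.

\begin{table}
\caption{Late-time behavior of all regular solutions of Eqs.~(\ref{sys}). Here $\mathcal H=\tau_0^2B_0^2+2k\tau_0n_{5,0}/\kappa$, the exponent $\nu$ is given by Eq.~(\ref{nu}), and $\gamma=\lim|k\xi|/\sigma$. The sign $\propto$ means that the ratio has a nonzero limit.\label{tab}}
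\begin{tabular}{|c|c|c|}
\hline
Case & $\tau^2B^2$ & $\tau n_5$\\
\hline\hline
$k=0$ & $=\tau_0^2B_0^2$ & $\propto\tau^{-\nu}$\\
\hline
$k\ne0$, $\mathcal H>0$ & $\to\mathcal H$ & $\to0$, as in Eq.~(\ref{three})\\
\hline
$k\ne0$, $\mathcal H=0$ & $\simeq\bar g\bar\chi/(\kappa^2\ell)$ & $\simeq-\bar g\bar\chi/(2k\kappa\ell)$\\
\hline
$k\ne0$, $\mathcal H<0$ & $\propto\tau^{-2\gamma}$ & $\to\kappa\mathcal H/(2k)$\\
\hline
\end{tabular}
\end{table}

The first row shows that the power law of Sec.~\ref{sec:ht} survives the nonlinear terms. The only change is that the final entropy replaces the initial one in $\nu$. The other rows show that the transfer between chiral charge and magnetic helicity is always complete, despite the expansion. Its direction changes sharply at $\mathcal H=0$. In a static plasma, a single helical mode saturates when $\xi$ equals its wave number \cite{Boyarsky,Hirono}. Here the wave number is $k/\tau$, and this balance is never reached asymptotically. For $\nu>b$, the ratio of the two tends to $\nu/(\nu-b)>1$.

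Finally, there is an explicit condition that excludes the exceptional solutions,
\begin{equation}
k^2(E_0^2+B_0^2)<k\tau_0\xi_0B_0^2 .\label{cond}
\end{equation}
It implies $\mathcal H>0$. If $Y$ vanished, at a finite time or in the limit, we would have $N=N_0+\kappa Y_0^2/(2k)$. Convexity and Eq.~(\ref{cond}) would then give $U\ge U_0+\kappa m_0Y_0^2/(2k)>W_0$, contradicting Eq.~(\ref{W}). Every initial condition satisfying Eq.~(\ref{cond}) therefore leads to
\begin{equation}
|B|\simeq\frac{\tau_0}{\tau}\sqrt{B_0^2+\frac{2kn_{5,0}}{\kappa\tau_0}} .\label{sat}
\end{equation}
This is the end point of the chiral plasma instability for these solutions. The amplitude is independent of the EoS and the conductivity, and stays finite for an arbitrarily weak seed field. It is singular as $\hbar\to0$, so no finite order in $\hbar$ can reproduce it.

\section{Splitting of global polarization for $\Lambda$ and $\overline{\Lambda}$ hyperons}\label{sec:pol}

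In this section, we ask whether these effects can change the splitting of the global polarization. At midrapidity it is estimated as \cite{Muller}
\begin{equation}
|\Delta\mathcal P|\approx\frac{2|\mu_\Lambda B(\tau_f)|}{T_f},\qquad \mu_\Lambda=-0.613\,\mu_N,\label{dP}
\end{equation}
where $\tau_f$ and $T_f$ refer to freeze out. Reference \cite{Peng} uses $B=B_0\tau_0/\tau$. Equation (\ref{sat}) shows that a rotating field can eventually exceed this value by an arbitrary factor, so we need a bound at finite times.

From Eq.~(\ref{max}),
\begin{equation}
\frac{d}{d\tau}(X^2+Y^2)=-2\sigma X^2-2\xi XY\le\left(\sqrt{\sigma^2+\xi^2}-\sigma\right)(X^2+Y^2),
\end{equation}
where we used the largest eigenvalue of the quadratic form. Therefore, for every $k$,
\begin{equation}
|B(\tau_f)|\le G\,\frac{\tau_0}{\tau_f}\sqrt{E_0^2+B_0^2},\qquad
G=\exp\left[\frac12\int_{\tau_0}^{\tau_f}\left(\sqrt{\sigma^2+\xi^2}-\sigma\right)d\tau\right].\label{bound}
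\end{equation}
This does not use the anomaly equation, so it also holds if the chiral charge is damped by other processes.

For three light flavors, $\kappa=4\alpha_{\rm em}/\pi\simeq0.0093$. If $|\mu_5|\le200$ MeV, then $|\xi|\le1.9$ MeV. With $\tau_0=0.6$ fm/$c$ and $\tau_f=10$ fm/$c$, we get $G<1.05$ for any conductivity and $G<1.01$ for $\sigma\ge5$ MeV.

At $\sqrt{s_{NN}}=7.7$ GeV, Ref.~\cite{Peng} takes $eB_0\tau_0/\tau_f=5.5\times10^{-3}m_\pi^2$ and $T_f=144.3$ MeV. For $|E_0|\le|B_0|$, Eqs.~(\ref{dP}, \ref{bound}) then give $|\Delta\mathcal P|<0.08\%$. The disagreement with the early low energy data \cite{STAR17} found in Ref.~\cite{Peng} thus cannot be removed by higher orders in $\hbar$, by rotating fields, or by another choice of $\sigma(T,\mu_5)$. A small splitting is in line with the later measurements, which show no significant difference between $\Lambda$ and $\overline{\Lambda}$ \cite{STAR23,BES}.

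We stress that the fireball does not live long enough to reach the regime of Tab.~\ref{tab}. For instance, $eB_0=m_\pi^2$, $\sigma_0=10$ MeV, $T_0=300$ MeV and $\chi_5=3T^2$ give $\nu\approx4\times10^{-4}$ at $k=0$. During the lifetime of the fireball, the relevant results are Eqs.~(\ref{kummer}) and (\ref{bound}).

\section{Summary}\label{sec:sum}

We have studied anomalous MHD in a Bjorken flow with a temperature dependent conductivity, without an expansion in $\hbar$. For transverse fields of fixed or rotating direction, the problem reduces exactly to Eqs.~(\ref{sys}), whose solutions exist for all times.

In the high temperature limit, Eq.~(\ref{kummer}) sums all orders of the anomaly, with the uniform error bound (\ref{error}). For a large conductivity, Eq.~(\ref{quad}) gives the solution at any $\mu_5/T$ and joins the two limits of Ref.~\cite{Peng}. For the full nonlinear system we do not have a closed form at intermediate times, but Tab.~\ref{tab} gives the exact late-time behavior outside a set of initial data of measure zero. The chiral density acquires an anomalous decay exponent, and rotating fields lead to a complete transfer between chiral charge and magnetic helicity. At freeze out, Eq.~(\ref{bound}) shows that the CME cannot appreciably enhance the splitting of the global polarization in this model.

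All these results concern a neutral fluid with fields of the form (\ref{ansatz}). Their stability against perturbations outside this form, and the effects of viscosity and chirality flipping, remain open. The solutions can serve as tests of anomalous MHD codes at strong coupling between the fields and the chiral charge.

\end{document}
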